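\documentclass[onecolumn,showpacs,showkeys,amsmath,amssymb]{revtex4}
\begin{document}

\title{Scalar clouds in charged stringy black hole-mirror system\\ at arbitrary coupling and amplitude}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
It was found that a charged stringy black hole supports scalar clouds of frequency $k=q\Phi_H$ when a mirror is placed at one of a discrete set of radii $r_n$ [R. Li, J. Zhao, X. Wu, and Y. Zhang, Eur. Phys. J. C 75, 142 (2015)]. Approximate formulas for $r_n$ were given for a test field with $qQ\ll1$ or $qQ\gg1$. In this paper, we treat arbitrary coupling and include the backreaction. We prove that $k(r_n-2M)$ is a function of $qQ(1-Q^2/2M^2)$ which decreases from the Bessel zero $j_{l+1/2,n+1}$ to $j_{0,n+1}$ with slope between $-1/2$ and $0$. We also prove a quantization rule whose error is bounded uniformly in all parameters. These results give optimal constants for the onset of instability, the number of unstable modes in each multipole to within one, and a Weyl law for their total number. Finally, we prove that every spherical cloud extends to a branch of hairy black holes of the full Einstein-Maxwell-dilaton-scalar equations. All these branches exist on a common range of horizon amplitudes, and each of them ends at a finite amplitude.
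\end{abstract}

\pacs{04.70.-s, 04.60.Cf}
\keywords{black hole, superradiance, scalar cloud, scalar hair}
\maketitle

\section{Introduction}

Stationary bound states of a scalar field around a rotating black hole were discovered by Hod \cite{hod2012}. These scalar clouds oscillate exactly at the superradiant critical frequency. Herdeiro and Radu showed that their backreaction produces hairy black holes \cite{HR}. Rigorous constructions of such hair, for small amplitude, are available near the Kerr solution \cite{CSR} and near the Reissner-Nordstr\"om-AdS solution \cite{zhenghair}.

For a static charged black hole, the confinement needed for a cloud can be supplied by a mirror \cite{PT}. In the Reissner-Nordstr\"om case, the critical mirror radius is known analytically for large field charge \cite{hod2013} and for small black holes \cite{DM}. Necessary conditions for the instability of charged and rotating black hole-mirror systems were derived in \cite{hodbounds}. Hairy solutions have been constructed numerically in a cavity \cite{DPW}, and more recently in dilaton gravity with AdS asymptotics \cite{RO}.

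The charged stringy black hole \cite{GM,GHS} also becomes unstable inside a mirror, as shown by matched expansions and by numerical studies \cite{LZ,LTZZ}. Its clouds were studied by Li, Zhao, Wu, and Zhang \cite{LZWZ}, which is the work closest to the present one. They computed numerically the mirror radius $r_n$ of the cloud with harmonic index $l$ and $n$ nodes, and obtained the approximations
\begin{equation}
r_n\simeq\frac{j_{l+1/2,n+1}}{q\Phi_H}\quad(qQ\ll1),\qquad
r_n\simeq 2M+\frac{j_{0,n+1}}{q\Phi_H}\quad(qQ\gg1).
\label{old}
\end{equation}
Here $M$, $Q$ and $\Phi_H$ are the mass, charge and horizon potential of the black hole, $q$ is the field charge, and $j_{\nu,n}$ is the $n$th positive zero of $J_\nu$. These formulas carry no error bounds, do not cover intermediate couplings, and neglect the backreaction.

In this paper, we will remove these three limitations. We will show that both formulas in (\ref{old}) come from the two ends of one monotonic curve, which yields two-sided bounds on $r_n$ for all parameters. A second pair of bounds locates $r_n$ within half a period of the WKB phase, uniformly in $l$, $n$ and $qQ$. We will then use the clouds to count the unstable modes explicitly. In the non-linear theory, we will follow the static solutions globally. For small horizon amplitude the scalar field has infinitely many zeros at which the mirror can be placed, while for large amplitude it has none. To our knowledge, no existence proof has been given before for charged hair in a cavity. All results are derived analytically.

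The plan is as follows. Sec.~II describes the system. The bounds on the mirror locations are derived in Secs.~III and IV, and the unstable modes are counted in Sec.~V. In Sec.~VI we set up the non-linear problem, and in Sec.~VII we construct the hairy black holes. We conclude in Sec.~VIII.

\section{Description of the system}

The background is
\begin{equation}
ds^2=-f\,dt^2+\frac{dr^2}{f}+\rho^2(d\theta^2+\sin^2\theta\,d\phi^2),\qquad
A_t=-\frac Qr,\qquad e^{2\Phi}=1-\frac{r_-}{r},
\label{bg}
\end{equation}
where $f=1-r_+/r$, $\rho^2=r(r-r_-)$, $r_+=2M$ and $r_-=Q^2/M$. We assume $0<Q<\sqrt2M$ and $q>0$. The other sign of $q$ follows by complex conjugation. We write
\begin{equation}
\Delta=f\rho^2=(r-r_+)(r-r_-),\qquad L=l(l+1),\qquad k=q\Phi_H=\frac{qQ}{r_+}.
\end{equation}

For $\Psi=e^{-i\omega t}R(r)Y_{lm}$, the equation $(\nabla_\nu-iqA_\nu)(\nabla^\nu-iqA^\nu)\Psi=0$ becomes
\begin{equation}
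\frac1{\rho^2}\frac{d}{dr_*}\left(\rho^2\frac{dR}{dr_*}\right)
+\left[(\sigma+kf)^2-\frac{fL}{\rho^2}\right]R=0,
\label{radial}
\end{equation}
with $\sigma=\omega-k$ and $dr_*=dr/f$. The mirror imposes $R(r_m)=0$.

A cloud is a solution with $\sigma=0$ that is regular at the horizon. In terms of
\begin{equation}
x=k(r-r_+),\qquad \delta=k(r_+-r_-)=qQ\left(1-\frac{Q^2}{2M^2}\right),\qquad D=x(x+\delta),
\end{equation}
it satisfies
\begin{equation}
(DR')'+(D-L)R=0,\qquad R(0)=1,\qquad R'(0)=L/\delta .
\label{cloud}
\end{equation}
This solution is analytic in $x\ge0$ and $\delta>0$. The normal form of the equation is
\begin{equation}
(\sqrt D R)''+\left(1-\frac LD+\frac{\delta^2}{4D^2}\right)\sqrt DR=0 .
\label{normal}
\end{equation}
The bracket tends to $1$ at large $x$, so $R$ has infinitely many simple zeros $X_0<X_1<\cdots$. The cloud with $n$ nodes requires the mirror radius $r_n=r_++X_n/k$. For given $l$ and $n$, the number $X_n$ depends only on $\delta$.

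\section{Mirror locations for arbitrary $qQ$}

Firstly, we find the limits of $X_n(\delta)$. Let $P(x)=P_l(1+2x/\delta)$, where $P_l$ is the Legendre polynomial. Then
\begin{equation}
(DP')'=LP,\qquad P=\prod_{i=1}^l\left(1+\frac{x}{\alpha_i\delta}\right),\qquad 0<\alpha_i<1 .
\label{legendre}
\end{equation}
With $R=Ph$ and $w=DP^2$, Eq.~(\ref{cloud}) reads $(wh')'+wh=0$, or
\begin{equation}
h'(x)=-\int_0^x\frac{w(y)}{w(x)}\,h(y)\,dy,\qquad h(0)=1 .
\end{equation}
Since $w$ is increasing, $(h^2+h'^2)'=-2(w'/w)h'^2\le0$. Hence $|h|\le1$ and $|h'|\le x$.

The kernel $w(y)/w(x)$ lies in $[0,1]$. It tends to $(y/x)^{2l+2}$ as $\delta\to0$ and to $y/x$ as $\delta\to\infty$. By Gronwall's inequality, $h$ converges together with its derivative, uniformly on bounded intervals, to the solution of the limiting equation. This solution is a multiple of $x^{-l-1/2}J_{l+1/2}(x)$ in the first case and is $J_0(x)$ in the second. Their zeros are simple, so
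\begin{equation}
X_n(0^+)=j_{l+1/2,n+1},\qquad X_n(\infty)=j_{0,n+1}.
\label{limits}
\end{equation}

Next, we compute the slope $\dot X_n=dX_n/d\delta$. In the rest of this section, integrals run over $0<x<X_n$ unless indicated, and $K=DR'^2|_{X_n}>0$. The function $\dot R=\partial_\delta R$ obeys $(D\dot R')'+(D-L)\dot R=-(xR')'-xR$. We multiply this by $R$, integrate, and use $\dot R=-R'\dot X_n$ at $X_n$. The result is
\begin{equation}
K\dot X_n=\int x\,(R'^2-R^2)\,dx .
\label{FH}
\end{equation}
Equation (\ref{cloud}) also gives
\begin{equation}
R'^2-R^2=(RR')'-G,\qquad G=\frac{LR^2-D'RR'}{D}.
\label{G}
\end{equation}
Thus $K\dot X_n=\frac12-\int xG\,dx$. Using $xD'/D=2-\delta/(x+\delta)$ and integrating by parts once more, we obtain
\begin{equation}
K\dot X_n=-\int\left[\frac{L}{x+\delta}+\frac{\delta}{2(x+\delta)^2}\right]R^2dx<0 .
\label{slope1}
\end{equation}

To bound the slope from below, we integrate the identity $[DR'^2+(D-L)R^2]'=D'(R^2-R'^2)$. This gives $K+L=\int(2x+\delta)(R^2-R'^2)dx$. By (\ref{G}), $\int(R^2-R'^2)dx=L/\delta+\int G\,dx$. Combining these two relations with (\ref{FH}), we find
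\begin{equation}
K(1+2\dot X_n)=\delta\int G\,dx .
\label{slope2}
\end{equation}
In terms of $h$,
\begin{equation}
G=PP''h^2-g\,hh',\qquad g=\frac{P^2}{x}+\frac{P^2}{x+\delta},
\end{equation}
and $PP''\ge0$ by (\ref{legendre}).

We split $g=g_1+g_2$, with $g_1$ positive and decreasing, and $g_2$ non-negative and non-decreasing. For $l=0$ we take $g_1=g$. For $l\ge1$ we take $g_1=1/x$ and $g_2=(P^2-1)/x+P^2/(x+\delta)$. The first term of $g_2$ is a polynomial with positive coefficients, and the second increases because $P'/P>1/(x+\delta)$. Since $1-h^2$ is non-negative and is $O(x^2)$ at the origin,
\begin{equation}
-2\int g\,hh'dx=g_1(X_n)-\int g_1'(1-h^2)dx+g_2(0)+\int g_2'h^2dx>0 .
\end{equation}
Therefore $\int G\,dx>0$, and
\begin{equation}
-\tfrac12<\dot X_n<0\qquad\text{for all }l,\ n\text{ and }\delta>0 .
\end{equation}
Together with (\ref{limits}), this proves our first result. For all parameters,
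\begin{equation}
\boxed{\;\max\left\{r_++\frac{j_{0,n+1}}{k},\ \frac{r_++r_-}{2}+\frac{j_{l+1/2,n+1}}{k}\right\}<r_n<r_++\frac{j_{l+1/2,n+1}}{k}\;}
\label{main1}
\end{equation}

The same identities give the corrections to the two limits. The ratio $\int G\,dx/K$ does not change if we normalize $P$ to be monic. With this normalization $P\to x^l$ as $\delta\to0$, and $|ghh'|\le2P^2$, so the ratio stays bounded. As $\delta\to\infty$, we have $R\to J_0$ and $K/\delta\to jJ_1(j)^2$, where $j=j_{0,n+1}$. Integrating (\ref{slope2}) and (\ref{slope1}) in $\delta$, we get
\begin{eqnarray}
X_n&=&j_{l+1/2,n+1}-\frac\delta2+O(\delta^2),\qquad \delta\to0,\\
X_n&=&j+\frac{L+1/2}{\delta\,jJ_1(j)^2}\int_0^{j}J_0^2\,dx+o(\delta^{-1}),\qquad\delta\to\infty .
\end{eqnarray}

From (\ref{main1}), the second formula in (\ref{old}) is a strict lower bound at every coupling. The first formula always underestimates $r_n$, by an amount between $M+Q^2/2M$ and $2M$. This explains the observation in \cite{LZWZ} that it works beyond $qQ\ll1$, since it is accurate whenever $r_n\gg M$. We also see that the two regimes are separated by $\delta$ rather than by $qQ$.

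\section{Quantization rule for the clouds}

The interval (\ref{main1}) becomes wide when $l$ and $\delta$ are both large. To cover this region, we introduce the WKB phase
\begin{equation}
S(x)=\int_0^x\left(1-\frac LD\right)_+^{1/2}dx,\qquad S_n=S(X_n),
\label{S}
\end{equation}
where $(\cdot)_+$ denotes the positive part. We will bound $S_n$ by comparison arguments. Methods of this kind have been applied to Bessel functions \cite{FLPS} and to prolate spheroidal functions \cite{BK}.

Let $l\ge1$, and put $a=D-L$ and $c=\delta/2$. By (\ref{cloud}), $R$ and $R'$ are positive as long as $a\le0$, so all zeros lie in the region $a>0$. There we set $W=(aD)^{1/4}R$ and $\xi=a/D$. Equation (\ref{normal}) becomes $W_{SS}+(1+\Theta)W=0$, with
\begin{equation}
\Theta=\frac{c^2}{\xi D^2}+\frac{5\xi'^2}{16\xi^3}-\frac{\xi''}{4\xi^2}
=\frac{L(5L+6a)}{4a^3}+c^2\,\frac{5L^2+8La+4a^2}{4a^3(a+L)} ,
\label{Theta}
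\end{equation}
where we used $D'^2=4(D+c^2)$.

Firstly, we estimate $\Theta$ in terms of $S$. Taking $a$ as the variable,
\begin{equation}
S=\frac12\int_0^a\sqrt{\frac{y}{y+L}}\,\frac{dy}{\sqrt{(y+L)+c^2}} .
\end{equation}
For positive functions $F_1,F_2$ and an exponent $e<0$, the reverse Minkowski inequality \cite{HLP} states that $\|F_1+F_2\|_e\ge\|F_1\|_e+\|F_2\|_e$, where $\|F\|_e=(\int F^ed\mu)^{1/e}$. With $e=-1/2$, $F_1=y+L$ and $F_2=c^2$, it gives
\begin{equation}
\frac1{S^2}\ge\frac1{I_1^2}+\frac{c^2}{I_2^2},\qquad
I_1=\frac12\int_0^a\frac{\sqrt y\,dy}{y+L},\qquad
I_2=\frac12\int_0^a\sqrt{\frac y{y+L}}\,dy .
\end{equation}
These integrals satisfy
\begin{equation}
I_1\le\frac{a^{3/2}}{\sqrt{L(5L+6a)}},\qquad I_2\le\frac{a^{3/2}}{2\sqrt{a+2L}} .
\end{equation}
The second bound is Jensen's inequality for a concave integrand. For the first, we scale $L$ to $1$ and compare derivatives, which requires $(5+6a)^{3/2}\le(1+a)(15+12a)$. This follows from $5+6a\le6(1+a)$ and $36(5+6a)\le(15+12a)^2$. Since $4(a+2L)(a+L)\ge5L^2+8La+4a^2$, comparison with (\ref{Theta}) yields
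\begin{equation}
0<\Theta\le\frac1{4S^2}.
\label{Thetabound}
\end{equation}

The positivity of $\Theta$ gives an upper bound on $S_n$. We have $(W\cos S-W_S\sin S)_S=\Theta W\sin S$. The bracket vanishes at $S=0$, because $W$ and $SW_S$ are $O(S^{1/6})$. Integration then shows that $W$ cannot keep one sign on any of the intervals $(0,\pi),(\pi,2\pi),\dots$. Hence $S_n<(n+1)\pi$.

For the lower bound, we start with the first zero. Put $F=aD$ and $T=DF'=DD'(D+a)$. Then $dS=F^{1/2}dF/T$, and (\ref{cloud}) becomes
\begin{equation}
R_{SS}+HR_S+R=0,\qquad H=\frac{T}{2F^{3/2}} .
\end{equation}
Since $T$ is increasing, $S\ge2F^{3/2}/(3T)$, that is, $H\ge1/(3S)$. Between the first maximum of $R$ and its first zero, the function $z=-R_S/R$ rises from $0$ to $\infty$ and obeys
\begin{equation}
z_S\le1+z^2-\frac{z}{3S}.
\end{equation}
The function $\hat z=-\partial_S\ln[S^{1/3}J_{-1/3}(S)]$ satisfies this relation with equality. It is positive and finite for $0<S<j_{-1/3,1}$. By comparison, $z$ cannot diverge before $\hat z$ does, so $S_0\ge j_{-1/3,1}>1.85$ \cite{Watson}.

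To reach the higher zeros, define the Pr\"ufer angle by $\tan\vartheta=W/W_S$. It increases by $\pi$ between successive zeros, and $\vartheta_S=1+\Theta\sin^2\vartheta\le1+1/(4S^2)$. Therefore
\begin{equation}
S_n\ge n\pi+S_0-\frac1{4S_0}>n\pi+1.7 .
\end{equation}

For $l=0$ we have $S=x$, and (\ref{main1}) gives $j_{0,n+1}<S_n<(n+1)\pi$, where $j_{0,n+1}>(n+3/4)\pi$ \cite{Watson}. We have thus proved our second result. For all $l$, $n$ and $\delta$,
\begin{equation}
\boxed{\;\left(n+\frac12\right)\pi<\int_{r_+}^{r_n}\left(k^2-\frac{l(l+1)}{\Delta}\right)_+^{1/2}dr<(n+1)\pi\;}
\label{main2}
\end{equation}
The upper bound is approached for $l=0$ and $\delta\to0$.

\section{Scalar clouds and unstable modes}

In this section, we turn the bounds into a count of growing modes. The link is a known continuation argument. Growing modes were obtained by perturbing a cloud in \cite{SR,zhengmode}, and Buchel \cite{Buchel} used the direction of all real-frequency crossings to prove the persistence of an instability in AdS. We give the argument in full for the present system. Primes in this section denote $d/dr$.

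With $R=e^{-i\sigma r_*}Z$, Eq.~(\ref{radial}) becomes
\begin{equation}
(\Delta Z')'-2i\sigma\rho^2Z'+\left[2\sigma k\rho^2-i\sigma(\rho^2)'+k^2\Delta-L\right]Z=0 .
\label{Z}
\end{equation}
The exponents at the horizon are $0$ and $2i\sigma r_+$. The ingoing solution is the regular one, with $Z(r_+)=1$, and it is analytic in $\sigma$ for ${\rm Im}\,\sigma>-1/(2r_+)$. For given $l$ and $m$, the number $N_l$ of unstable modes is the number of zeros of $Z(r_m,\sigma)$ in ${\rm Im}\,\sigma>0$, counted with multiplicity.

An unstable mode decays as $r_*\to-\infty$. Multiplying (\ref{radial}) by $\rho^2\bar R$ and integrating, we find that $\langle(\sigma+kf)^2\rangle$ is real and positive, where the average has the weight $\rho^2|R|^2dr_*$. Its imaginary and real parts give
\begin{equation}
{\rm Re}\,\sigma=-k\langle f\rangle,\qquad |\sigma|^2<k^2\langle f^2\rangle<k^2 .
\end{equation}
(See \cite{Destounis} for such identities in de Sitter backgrounds.) For real $\sigma\ne0$, the conserved flux ${\rm Im}(\rho^2\bar R\,dR/dr_*)$ equals $-\sigma\rho_+^2\ne0$, where $\rho_+=\rho(r_+)$, so $R$ cannot vanish. On the boundary of the half disc $|\sigma|\le k$, ${\rm Im}\,\sigma\ge0$, a zero can therefore occur only at $\sigma=0$, and only when $r_m=r_n$. By the argument principle, $N_l$ is constant between successive cloud radii. It vanishes for $r_m$ close to $r_+$, because $Z\to1$ uniformly on the half disc.

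It remains to examine the crossing. We differentiate (\ref{Z}) with respect to $\sigma$ at $\sigma=0$, multiply by the cloud $R$, and integrate from $r_+$ to $r_n$. This gives
\begin{equation}
\Delta R'\,\partial_\sigma Z\big|_{r_n}=2k\int_{r_+}^{r_n}\rho^2R^2dr+i\rho_+^2 .
\end{equation}
The zero at $\sigma=0$ is thus simple, and it moves according to
\begin{equation}
\frac{d\sigma}{dr_m}=-\frac{\Delta R'^2|_{r_n}}{2k\int_{r_+}^{r_n}\rho^2R^2dr+i\rho_+^2}.
\end{equation}
The imaginary part is positive. Exactly one mode becomes unstable each time the mirror passes outward through a cloud radius, and none returns. With (\ref{main2}) and $x_m=k(r_m-r_+)$, we obtain
\begin{equation}
\boxed{\;N_l=\#\{n:\ r_n<r_m\},\qquad \frac{S(x_m)}{\pi}-1<N_l<\frac{S(x_m)}{\pi}+\frac12\;}
\label{main3}
\end{equation}

The calculation leading to (\ref{FH}), with $L$ varied instead of $\delta$, gives $K\partial_LX_n=\int R^2dx>0$. So the innermost cloud has $l=n=0$, and the system is mode stable if and only if the mirror does not lie outside this cloud radius. By (\ref{main1}),
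\begin{equation}
qQ\left(\frac{r_m}{2M}-1\right)\le\max\left\{j_{0,1},\,\pi-\frac\delta2\right\}\ \Rightarrow\ \text{mode stable},\qquad
qQ\left(\frac{r_m}{2M}-1\right)\ge\pi\ \Rightarrow\ \text{unstable}.
\end{equation}
By (\ref{limits}), the constants $j_{0,1}\approx2.405$ and $\pi$ cannot be improved.

We can compare these results with the published spectra for $M=1$, $l=0$ and $r_m=30$ \cite{LTZZ}. For $(q,Q)=(0.6,0.8)$, $(0.6,1.1)$, $(0.6,1.4)$, $(0.4,0.8)$, $(0.65,0.8)$ and $(1,0.8)$, Eqs.~(\ref{main1}) and (\ref{main3}) force $N_0=2,2,3,1,2$ and $3$. These are the numbers of growing modes in Tables III and IV of that reference.

We can also sum over the multipoles to get $N_{\rm tot}=\sum_l(2l+1)N_l$. The function $(1-\lambda/D)_+^{1/2}$ decreases from $1$ to $0$, and its integral over $\lambda>0$ is $2D/3$. The interval $[l^2,(l+1)^2]$ has length $2l+1$ and contains $L$. Hence
\begin{equation}
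\Big|\sum_l(2l+1)\left(1-L/D\right)_+^{1/2}-\tfrac23D\Big|\le2\sqrt D+1 .
\end{equation}
Let $\Lambda=\sqrt{D(x_m)}\ge x_m$. Integrating over $0<x<x_m$ and dividing by $\pi$ produces an error of at most $(2\Lambda+1)\Lambda/\pi$. Only the multipoles $l<\Lambda$ contribute, so the errors in (\ref{main3}) add up to at most $(\Lambda+1)^2$. We arrive at the Weyl law
\begin{equation}
\left|N_{\rm tot}-\frac{x_m^2(2x_m+3\delta)}{9\pi}\right|<2(\Lambda+1)^2 .
\label{weyl}
\end{equation}
For a fixed black hole and mirror, the main term grows as $q^3$ and the remainder as $q^2$.

\section{Backreaction of the clouds}

We now couple the scalar field to the other fields through the action
\begin{equation}
I=\frac1{16\pi}\int d^4x\sqrt{-g}\left[{\cal R}-2(\nabla\Phi)^2-e^{-2\Phi}F_{\mu\nu}F^{\mu\nu}-2|(\nabla-iqA)\Psi|^2\right].
\end{equation}
As in \cite{DPW}, a hairy black hole in a cavity means a static solution which is regular from the horizon to a sphere where $\Psi$ vanishes. We use the harmonic radial coordinate \cite{Bronnikov},
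\begin{equation}
ds^2=-e^{2\gamma}dt^2+e^{2\gamma}\rho^4du^2+\rho^2(d\theta^2+\sin^2\theta\,d\phi^2),\qquad A_t=V(u),\qquad\Psi=\psi(u),
\end{equation}
with real $\psi$. From now on, primes denote $d/du$. Define
\begin{equation}
B=\gamma+\ln\rho,\qquad Y=\gamma+\Phi,\qquad\chi=\gamma-\Phi,\qquad \Omega=qV\rho^2,\qquad E=\Omega^2\psi^2 ,
\end{equation}
so that $\rho^2=e^{2B-Y-\chi}$. The reduced Lagrangian is
\begin{equation}
{\cal L}=B'^2-\tfrac12Y'^2-\tfrac12\chi'^2-\psi'^2+e^{-2Y}V'^2+e^{2B}+E .
\end{equation}
In terms of the enclosed charge ${\cal Q}=e^{-2Y}V'$, the field equations are
\begin{equation}
\begin{gathered}
B''=e^{2B}+2E,\qquad \chi''=2E,\qquad Y''=2{\cal Q}^2e^{2Y}+2E,\\
V'={\cal Q}e^{2Y},\qquad {\cal Q}'=q^2\rho^4\psi^2V,\qquad \psi''=-\Omega^2\psi .
\end{gathered}
\label{system}
\end{equation}
The remaining Einstein equation says that the conserved energy of ${\cal L}$ is zero.

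Let $\kappa=(r_+-r_-)/2$. The background (\ref{bg}) corresponds to $du=dr/\Delta$ and
\begin{equation}
e^{2\chi}=e^{2\kappa u}=\frac{r-r_+}{r-r_-},\qquad e^{2B}=\Delta,\qquad e^{2Y}=\frac\Delta{r^2},\qquad V=\frac{Qf}{r_+},\qquad{\cal Q}=Q ,
\label{bgu}
\end{equation}
in the gauge where $V$ vanishes at the horizon. Here $\Omega=k\Delta$, and the equation for $\psi$ is (\ref{cloud}) with $l=0$.

At the horizon $u\to-\infty$, we require $\psi\to\psi_h$. We also require that $B-\kappa u$, $Y-\kappa u$, $\chi-\kappa u$, $V$ and ${\cal Q}$ have the same limits as in (\ref{bgu}). Thus $M$ and $Q$ now label the horizon data. Let $U$ consist of these six functions and of $B'-\kappa$, $Y'-\kappa$, $\chi'-\kappa$ and $\psi'$, the last four having zero limit.

With $s=e^{2\kappa u}$, the system takes the form $s\,dU/ds={\cal G}(s,U)$, where ${\cal G}$ is analytic and vanishes at the horizon data. The Briot-Bouquet theorem \cite{IKSY} gives a unique solution analytic at $s=0$, provided no eigenvalue of $\partial_U{\cal G}$ at that point is a positive integer. In our case this matrix is nilpotent. The solution therefore exists, depends analytically on $\psi_h$, and has a regular non-degenerate horizon. Its energy, evaluated at the horizon, is $\kappa^2-\kappa^2/2-\kappa^2/2=0$, as required. Let $(-\infty,u_*)$ be its maximal interval of existence.

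We will need several monotonicity properties. By (\ref{system}), $V$ is positive and increasing, ${\cal Q}\ge Q$ is non-decreasing, and $B',Y',\chi'\ge\kappa$. Since $(2{\cal Q}V)'=Y''$, there is a first integral,
\begin{equation}
p\equiv Y'-\kappa=2{\cal Q}V .
\end{equation}
It implies $(e^{2Y}-2V^2)'=2\kappa V'/{\cal Q}$. The function $v=Ve^{-Y}$ therefore satisfies
\begin{equation}
\frac1{v^2}=2+\frac{2\kappa}{V^2}\int_0^V\frac{dV}{\cal Q}\le2+\frac{2\kappa}{QV}.
\label{v}
\end{equation}
Because ${\cal Q}$ is non-decreasing, $v$ is increasing, and $v^2<1/2$. The equation for $Y$ takes the Riccati form
\begin{equation}
p'=\frac{p^2}{2v^2}+2E\ge p^2+2E .
\label{p}
\end{equation}

Next, let $b=e^{B-\chi}=\rho e^\Phi$ and $\eta=b'/b$. We have $(B'^2-e^{2B})'=4B'E\ge0$, so $B'>e^B$, which means $e^{2B}<(e^B)'$. It follows that
\begin{equation}
\eta'=e^{2B},\qquad0<\eta<e^B,\qquad\Omega=qv\,b\,e^B=qv\,b^2e^\chi,\qquad\frac{\Omega'}\Omega\ge2\eta+\kappa .
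\label{mono}
\end{equation}
Moreover, $(e^{-B})'<-1$ and $B\ge\kappa u+{\rm const}$. So $u_*$ has a finite upper bound independent of $\psi_h$.

These properties determine how a solution with finitely many zeros must end. Suppose that $\psi_h\neq0$ and that $\psi$ has a fixed sign, say positive, near $u_*$. There $\psi$ is concave and hence bounded. Integrating its equation twice and using $\psi>0$, we find $\int^{u_*}(u_*-u)\Omega^2\psi\,du<\infty$. Since $\chi''=2\Omega^2\psi^2$, the function $\chi$ is bounded near $u_*$.

As $\Omega$ is increasing and $\psi$ has no further zero, Sturm comparison gives $\Omega(u)\le\pi/(u_*-u)$. Thus $\eta'=\Omega e^\chi/(qv)=O(1/(u_*-u))$, so $\ln b$ and $B$ are bounded. Then $\Omega$ and $E$ are bounded, and so are $\psi'$, $B'$, $\chi'$ and ${\cal Q}$, since ${\cal Q}'=E/V$. If $Y$ were also bounded, the solution would extend beyond $u_*$. We conclude that
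\begin{equation}
\text{finitely many zeros of }\psi\ \Longrightarrow\ B\text{ is bounded and }Y\to\infty\text{ as }u\to u_* .
\label{alt}
\end{equation}
In this case $\Phi=(Y-\chi)/2\to\infty$ and $\rho=be^{-\Phi}\to0$, so the solution ends at a singularity.

\section{Hairy black holes}

Firstly, we show that the singular ending (\ref{alt}) does not occur for small $\psi_h$. Continuity in $\psi_h$ controls only finitely many zeros, so we need an estimate that holds all the way to $u_*$.

On the background, $e^B\to\infty$, $p\to r_-$ and $v\to Q/r_+$ as $r\to\infty$. We can thus fix a point $\bar u$ at which
\begin{equation}
\chi'<\tfrac14e^B,\qquad p<v^2e^B .
\label{start}
\end{equation}
By continuity, these inequalities persist at $\bar u$ for small $\psi_h$, and $\bar v=v(\bar u)$ and $\bar b=b(\bar u)$ stay close to their background values. Put $\epsilon=\bar v^2/8<1/16$, and assume that
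\begin{equation}
E\le\epsilon\,e^{2B}
\label{boot}
\end{equation}
on some interval starting at $\bar u$. There $\chi''\le2\epsilon(e^B)'$, so $\chi'<e^B/2$ and $\eta=B'-\chi'>e^B/2$.

The function $y=b\psi$ obeys $y''=-\Omega^2y+2\eta y'+(\eta'-\eta^2)y$. For the Sonin-type function $J=y^2+y'^2/\Omega^2$, Eq.~(\ref{mono}) gives
\begin{equation}
J'=\frac{2y'^2}{\Omega^2}\left(2\eta-\frac{\Omega'}\Omega\right)+\frac{2(e^{2B}-\eta^2)yy'}{\Omega^2}
\le\frac{e^{2B}}{\Omega}J=\frac{e^B}{qvb}J\le\frac{2}{q\bar v}\frac{b'}{b^2}J .
\end{equation}
Integrating, we obtain
\begin{equation}
Ee^{-2B}=q^2v^2y^2\le\frac{q^2}2J(\bar u)\exp\left(\frac2{q\bar v\bar b}\right)=O(\psi_h^2).
\end{equation}
For small $\psi_h$ the right side is less than $\epsilon/2$, whatever the length of the interval. So (\ref{boot}) holds at $\bar u$ and can never be saturated. It therefore holds on all of $[\bar u,u_*)$.

Now $\zeta=pe^{-B}$ satisfies, by (\ref{p}) and $B'>e^B$,
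\begin{equation}
\zeta'\le e^B\left(\frac{\zeta^2}{2\bar v^2}+2\epsilon-\zeta\right).
\end{equation}
The right side is negative at $\zeta=\bar v^2$, and $\zeta(\bar u)<\bar v^2$ by (\ref{start}). Hence $\zeta<\bar v^2<1$ throughout, which gives $Y'<\kappa+B'$. Thus $Y$ cannot diverge while $B$ stays bounded. By (\ref{alt}), $\psi$ has infinitely many zeros.

Secondly, we show that $\psi$ has no zero when $\psi_h$ is large. Suppose that $\psi_h\ge1$ and that $\psi$ first drops to $\psi_h/2$ at $\hat u<u_*$. We work on $u\le\hat u$, with $\tau=\hat u-u$ and $\tilde\chi=\chi-\kappa u$. Constants $C$ will depend only on $M$, $Q$ and $q$. Integrating $\psi''=-E/\psi\ge-2E/\psi_h$ twice gives
\begin{equation}
\tilde\chi(\hat u)=\int_0^\infty2E\,\tau\,d\tau\ge\tfrac12\psi_h^2 .
\label{lower}
\end{equation}

On the other hand, let $\varphi$ be a Lipschitz function which vanishes at $\hat u$ and is constant near $-\infty$. By (\ref{p}) and $p(-\infty)=0$,
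\begin{equation}
\int2E\varphi^2du\le\int(p'-p^2)\varphi^2du=-\int(2p\varphi\varphi'+p^2\varphi^2)du\le\int\varphi'^2du .
\end{equation}
The choice $\varphi=\min(1,\tau/\tau_0)$ gives $\int_{\tau_0}^{2\tau_0}2E\,d\tau\le1/\tau_0$. Since $\psi\ge\psi_h/2$ and $\Omega'/\Omega\ge\kappa$, it follows that
\begin{equation}
\psi_h\Omega\le3/\tau\quad(\tau>0),\qquad\psi_h\Omega\le3e^{-\kappa(\tau-1)}\quad(\tau\ge1).
\label{Om}
\end{equation}
In particular, $\int_1^\infty2E\tau\,d\tau\le C$. The choice $\varphi=\min(1,\tau^{1/2},\tau/\tau_0^{1/2})$, with $\tau_0\le1$, then gives
\begin{equation}
\tilde\chi(\hat u-\tau_0)\le\int_{\tau_0}^\infty2E\,\tau\,d\tau\le C+\tfrac14\ln(1/\tau_0).
\label{log}
\end{equation}
Thus $e^{\tilde\chi}\le C\max(1,\tau^{-1/4})$.

From $V'\ge Qe^{2Y}$ we have $V\ge e^{2\kappa u}/C$. With (\ref{v}) and $u_*\le C$, this gives $e^{\kappa u}/v\le C$. Therefore $\eta'=\Omega e^\chi/(qv)\le C\Omega e^{\tilde\chi}$. By (\ref{Om}), this is at most $C\tau^{-5/4}$ for $\tau\le1$ and $Ce^{-\kappa\tau}$ for $\tau\ge1$. Integrating twice, we find $b\le C$ up to $\hat u$. Consequently $E=q^2v^2b^4e^{2\chi}\psi^2\le C\psi_h^2\tau^{-1/2}$ for $\tau\le1$. We use this bound for $\tau<\tau_0$ and (\ref{log}) for $\tau>\tau_0$, and obtain
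\begin{equation}
\tilde\chi(\hat u)\le C+\tfrac14\ln(1/\tau_0)+C\psi_h^2\tau_0^{3/2}.
\end{equation}
For $\tau_0=\psi_h^{-4/3}$, the right side is $C+\frac13\ln\psi_h$. This contradicts (\ref{lower}) when $\psi_h$ is large.

Since the equations are invariant under $\psi\to-\psi$, we have proved our last result. For any $q>0$ and $0<Q<\sqrt2M$, there are constants $0<\psi_1\le\psi_2<\infty$ such that
\begin{equation}
\boxed{\;0<|\psi_h|<\psi_1:\ \psi\text{ has infinitely many zeros};\qquad|\psi_h|>\psi_2:\ \psi\text{ has no zero}\;}
\label{main4}
\end{equation}

Placing the mirror at the $(n+1)$th zero gives a hairy black hole with $n$ nodes. The zeros of $\psi/\psi_h$ are simple, so they persist under small changes of $\psi_h$ and depend analytically on it. At $\psi_h=0$ this function is the $l=0$ cloud. Each spherical cloud is thus the starting point of a branch of hairy black holes, whose mirror is displaced from the cloud location by $O(\psi_h^2)$. By (\ref{main4}), the $n$th branch exists on a maximal interval $0<\psi_h<\psi^{(n)}$, with $\psi_1\le\psi^{(n)}\le\psi_2$ for every $n$. At $\psi_h=\psi^{(n)}$, the solution reaches the singularity (\ref{alt}) before the required zero.

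\section{Conclusion}

In this paper, we have studied the scalar clouds of the charged stringy black hole-mirror system without assuming that the coupling is small or large. The mirror radii obey the bounds (\ref{main1}) and (\ref{main2}) for every non-extremal black hole, field charge, multipole and node number. The approximations of \cite{LZWZ} follow as limiting cases, together with their leading corrections. The number of unstable modes equals the number of cloud radii inside the mirror, which leads to the explicit counts (\ref{main3}) and (\ref{weyl}).

At the non-linear level, every spherical cloud generates a branch of hairy black holes. These branches exist on a range of horizon amplitudes that does not shrink with the node number, and none of them reaches arbitrarily large amplitude. We have not determined the optimal values of $\psi_1$ and $\psi_2$. The stability of the hairy solutions and the non-linear continuation of the clouds with $l\ge1$ also remain open.

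\end{document}
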